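# A short proof of the elliptic spin-pole theorem for the periodic non-chiral intermediate Heisenberg ferromagnet equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berntson and Klabbers constructed solutions of the periodic non-chiral intermediate Heisenberg ferromagnet equation from two elliptic spin Calogero–Moser systems. We give a short proof of their theorem, using one classical addition formula, one Laurent expansion and one contour integral. Their Bäcklund theorem follows as a by-product. The statement in their arXiv text needs a correction: in general, the ansatz must be rotated uniformly about the total spin. We prove the corrected statement under fewer hypotheses, and we determine exactly when the rotation can be omitted.

## 1. Introduction

Fix $\ell,\delta>0$. Let $\zeta,\wp$ be the Weierstrass functions of the lattice $\Lambda=2\ell\mathbb Z+2i\delta\mathbb Z$. The function $\zeta_1(z)=\zeta(z)-\zeta(\ell)z/\ell$ is odd and $2\ell$-periodic. For $2\ell$-periodic $g$, put

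$$
(Tg)(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{-\ell}^{\ell}\zeta_1(x'-x)g(x')\,dx',\qquad
(\tilde Tg)(x)=\frac1\pi\int_{-\ell}^{\ell}\zeta_1(x'-x+i\delta)g(x')\,dx'.
$$

The periodic non-chiral intermediate Heisenberg ferromagnet (ncIHF) equation [3] for $u(x,t),v(x,t)\in\mathbb C^3$ is

$$
u_t=u\wedge(Tu_x-\tilde Tv_x),\qquad v_t=v\wedge(\tilde Tu_x-Tv_x). \tag{1}
$$

Dot and cross products are complex bilinear, and $u^2=u\cdot u$.

### Previous results

Berntson, Klabbers and Langmann found spin-pole solutions of the half-wave maps equation [2] and of the ncIHF equation on the line [3]. The elliptic case is the main theorem of Berntson and Klabbers [1, Theorem 2]. Their proof, the only one I know, fills Sections 2–4 of [1]. It has four stages:

1. reduce (1) to a constrained first-order system;
2. verify three families of conservation laws, using triple sums and an additional elliptic identity;
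3. prove a Bäcklund theorem;
4. compare two initial value problems by a continuation argument.

Berntson [4] and Berntson, Langmann and Lenells [5] later proved the consistency of related Bäcklund transformations. They showed that the defects in these transformations satisfy a linear homogeneous ODE. Their spins are rank-one projectors, so their results do not cover the null spins needed here.

### What is new

We prove the theorem directly from the second-order equations. Stages 2–4 are replaced by the short local identity (14) below, together with the fact that $W\cdot(W\wedge V)=0$. No triple sum occurs, and no result of [1] is used. Three hypotheses of [1] turn out to be unnecessary: the orthogonality constraints, the nonvanishing of the spins, and the differentiability of the ansatz.

The proof also shows that **Theorem 2 of [1] is false as printed**, because a rigid rotation is missing. Section 4 gives a counterexample. We prove the printed conclusion in every case where it is true, and the conclusion with the rotation in all cases. References to [1] are to the arXiv text; I have not checked whether the journal version differs on this point.

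Three ideas are borrowed. The linear ODE for defects comes from [4, 5]. Reading pole dynamics from the first few Laurent coefficients is a method used by Krichever for linear equations; see [6, Lemma 2.1] and [7]. Rotations generated by the total spin appear in [1, Appendix B], and in [5] they play the same role as here.

## 2. Statement

Fix $\gamma\in\mathbb C$ and set

$$
Z(z)=\zeta_1(z)+\gamma z,\qquad P=-Z',\qquad f=Z^2-P .
$$

Thus $Z$ is odd, and $P$ and $f$ are even. The paper [1] uses $\gamma=\pi/(2\ell\delta)$.

Fix signs $r_1,\dots,r_n\in\{\pm1\}$ and an interval $I=[0,\tau)$. Consider poles $z_j(t)\in\mathbb C$ that are distinct modulo $\Lambda$, spins $s_j(t)\in\mathbb C^3$, and a background $\phi(t)\in\mathbb C^3$. Write $z_{jk}=z_j-z_k$. The equations of motion are

$$
\dot s_j=-\sum_{k:\,k\ne j}(1+r_jr_k)\,s_j\wedge s_k\,P(z_{jk}), \tag{2}
$$

$$
\ddot z_j=-\sum_{k:\,k\ne j}(1+r_jr_k)\,s_j\cdot s_k\,P'(z_{jk}), \tag{3}
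$$

$$
\dot\phi=\frac i2\sum_{j,k:\,j\ne k}r_j\,s_j\wedge s_k\,f'(z_{jk}). \tag{4}
$$

Equations (2)–(3) are two uncoupled spin Calogero–Moser systems, one for each sign. Put

$$
m_j=\phi+i\sum_{k:\,k\ne j}r_ks_kZ(z_{jk}),\qquad
\lambda=\phi^2-\frac12\sum_{j,k:\,j\ne k}r_jr_k\,s_j\cdot s_k\,f(z_{jk}).
$$

The constraints are

$$
\sum_k r_ks_k=0,\qquad s_j^2=0\quad(1\le j\le n), \tag{5}
$$

$$
ir_j\dot z_js_j=s_j\wedge m_j\quad(1\le j\le n). \tag{6}
$$

The ansatz is

$$
W(z,t)=\phi+i\sum_jr_js_jZ(z-z_j),\qquad u(x,t)=W(x,t),\qquad v(x,t)=W(x+i\delta,t). \tag{7}
$$

**Theorem.** Suppose that (2)–(4) hold on $I$, that (5)–(6) hold at $t=0$, and that $0<r_j\operatorname{Im}z_j<\delta$ on $I$ for all $j$. Put

$$
\rho^2=\lambda(0),\qquad S=\sum_{j:\,r_j=1}s_j(0),\qquad \Omega=2\gamma S .
$$

Let $R(t)\in SO(3,\mathbb C)$ be the exponential of the linear map $X\mapsto t\,\Omega\wedge X$. Then the following hold on all of $I$.

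**(a)** The functions $u,v$ are smooth and $2\ell$-periodic, and $u^2=v^2=\rho^2$. The constraints (5)–(6) remain valid, and $s_j\cdot m_j=0$ for all $j$.

**(b)** The pair $(Ru,Rv)$ solves (1), and $(Ru)^2=(Rv)^2=\rho^2$.

**(c)** The pair $(u,v)$ itself solves (1) if and only if $\Omega\wedge W\equiv0$. When $\rho\neq0$, this is equivalent to $\Omega=0$.

**Translation to the notation of [1].** Take $\gamma=\pi/(2\ell\delta)$. By Legendre's relation, $Z,P,f$ are then the $2i\delta$-periodic functions $\zeta_2,\wp_2,f_2$ of [1]. Take $n=N+M$ and

$$
(z_j,s_j,r_j)=(a_j-i\delta/2,\ \mathbf s_j,\ +1),\qquad
(z_{N+k},s_{N+k},r_{N+k})=(b_k+i\delta/2,\ \mathbf t_k,\ -1).
$$

The terms of (4) with $r_j\ne r_k$ cancel in pairs. With this substitution, (2)–(7) and the strip condition are those of [1, Theorem 2]. The two remaining constraints there are $\lambda(0)=\rho^2$, which defines $\rho^2$, and $s_j\cdot m_j=0$, which we do not assume. Distinctness modulo $\Lambda$ is needed for the equations of [1] to be defined.

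The theorem also gives a second way to repair the statement of [1]. With $\gamma=0$, that is, with $\zeta_1$ in place of $\zeta_2$ in (2)–(7), no rotation is ever needed.

## 3. Proof

By (2), each $s_j^2$ is constant. By antisymmetry, so is the sum of the spins of each sign. Hence (5) holds on $I$, and $\sum_js_j=2S$. Since $\sum_j r_js_j=0$, the function $W$ is elliptic in $z$. Its poles avoid the lines $\operatorname{Im}z\in\delta\mathbb Z$, so $u$ and $v$ are smooth and periodic.

Write $Z_j,P_j,f_j$ for $Z,P,f$ evaluated at $z-z_j$. A prime denotes $\partial_z$. Define

$$
V=-\sum_js_jP_j,\qquad E=W_t-W\wedge V,
$$

and the defects

$$
e_j=ir_j\dot z_js_j-s_j\wedge m_j,\qquad q_j=ir_j\,s_j\cdot m_j .
$$

Since $s_j^2=0$, we have $s_j\wedge e_j=-(s_j\cdot m_j)s_j$. So $e_j=0$ implies $q_j=0$; this is trivial if $s_j=0$. In particular, all defects vanish at $t=0$.

Steps 1–3 show that $E=0$. Step 4 converts this into (1).

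### Step 1. Expansion at a pole

Fix $j$. Put $s=s_j$, $\kappa=ir_j$ and $y=z-z_j$, so that $\kappa^2=-1$ and $\partial_ty=-\dot z_j$. Expand

$$
W=\frac{\kappa s}{y}+w_0+w_1y+w_2y^2+\cdots,\qquad
V=-\frac{s}{y^2}+p_0+p_1y+\cdots .
$$

Because $Z$ is odd, $w_0=m_j$. We also have

$$
V-\kappa W'=-\sum_k(1+r_jr_k)s_kP_k .
$$

The term $k=j$ has zero cross and dot product with $s$. Taking the coefficients of $y^0$ and $y^1$, we see that (2) and (3) say, respectively,

$$
\dot s=s\wedge(p_0-\kappa w_1),\qquad \ddot z_j=s\cdot(p_1-2\kappa w_2). \tag{8}
$$

Multiplying the series gives

$$
E=\frac{e_j}{y^2}+\frac{\kappa\,[\dot s-s\wedge(p_0-\kappa w_1)]}{y}+\varepsilon+O(y),\qquad
\frac{W^2}2=\frac{q_j}{y}+\text{const}+\mu y+O(y^2), \tag{9}
$$

where

$$
\varepsilon=\dot w_0-\dot z_jw_1-w_0\wedge p_0-s\wedge(w_2+\kappa p_1),\qquad
\mu=w_0\cdot w_1+\kappa\,s\cdot w_2 . \tag{10}
$$

By the first equation in (8), $E$ has no residue.

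### Step 2. Partial fractions

We claim that

$$
E=\sum_ke_kP_k,\qquad W^2=\lambda+2\sum_kq_kZ_k. \tag{11}
$$

The Frobenius–Stickelberger formula [8, §20.41] states that

$$
\big(\zeta(x_1)+\zeta(x_2)+\zeta(x_3)\big)^2=\wp(x_1)+\wp(x_2)+\wp(x_3)\qquad\text{if }x_1+x_2+x_3=0 .
$$

We have $Z(z)=\zeta(z)-cz$ and $P=\wp+c$, with $c=\zeta(\ell)/\ell-\gamma$. For $j\neq k$, the choice $(x_1,x_2,x_3)=(z-z_j,\ z_k-z,\ z_{jk})$ therefore gives

$$
2Z_jZ_k=2Z(z_{jk})(Z_j-Z_k)+f_j+f_k+f(z_{jk})+3c .
$$

Write $A\sim B$ if $A-B$ is a linear combination of the functions $Z_k,P_k$ with coefficients independent of $z$. The last identity and its derivative with respect to $z_k$ give

$$
2Z_jZ_k\sim f_j+f_k+f(z_{jk})+3c,\qquad 2Z_jP_k\sim-f_k'-f'(z_{jk}).
$$

Insert these into $W^2$ and $W\wedge V$. By (5), the vector $\sum_{j:\,j\neq k}r_js_j=-r_ks_k$ has zero dot and cross product with $s_k$. So the terms containing $f_j$, $f_k$, $f_k'$ or $3c$ sum to zero, and

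$$
W^2\sim\phi^2-\sum_{j,k:\,j\ne k}r_jr_k\,s_j\cdot s_k\,Z_jZ_k\sim\lambda,
$$

$$
W\wedge V\sim-i\sum_{j,k:\,j\ne k}r_j\,s_j\wedge s_k\,Z_jP_k
\sim\frac i2\sum_{j,k:\,j\ne k}r_j\,s_j\wedge s_k\,f'(z_{jk})=\dot\phi\sim W_t .
$$

Thus $E$ and $W^2-\lambda$ are linear combinations of the $Z_k$ and $P_k$. Their coefficients are read off from the principal parts in (9). This proves (11).

Expanding (11) at $z_j$ and comparing with (9), we obtain

$$
\varepsilon=c\,e_j+\sum_{k:\,k\ne j}P(z_{jk})e_k,\qquad
\mu=-c\,q_j-\sum_{k:\,k\ne j}P(z_{jk})q_k. \tag{12}
$$

### Step 3. The defects stay zero

Keep $j$ fixed and put $DX=\dot X-X\wedge p_0$. By the Jacobi identity, $D$ obeys the Leibniz rule for $\wedge$. The first equations in (8) and (10) become

$$
Ds=-\kappa\,s\wedge w_1,\qquad Dw_0=\varepsilon+\dot z_jw_1+s\wedge(w_2+\kappa p_1). \tag{13}
$$

Apply $D$ to $e_j=\kappa\dot z_js-s\wedge w_0$. The two terms $\pm\dot z_j\,s\wedge w_1$ cancel, leaving

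$$
\begin{aligned}
De_j&=\kappa\ddot z_js+\kappa(s\wedge w_1)\wedge w_0-s\wedge\big(s\wedge(w_2+\kappa p_1)\big)-s\wedge\varepsilon\\
&=\big[\kappa\ddot z_j-\kappa\,w_0\cdot w_1-s\cdot(w_2+\kappa p_1)\big]s+q_jw_1-s\wedge\varepsilon .
\end{aligned}
$$

The second line uses the vector triple product formula and $s^2=0$. Substituting $w_0\cdot w_1=\mu-\kappa\,s\cdot w_2$ gives the key identity

$$
\boxed{\ \dot e_j=\kappa\big[\ddot z_j-s\cdot(p_1-2\kappa w_2)\big]s+e_j\wedge p_0+q_jw_1-\kappa\mu s-s\wedge\varepsilon .\ } \tag{14}
$$

The square bracket vanishes by the second equation in (8). By (12), the remaining terms are linear in the defects.

Next, $W\cdot(W\wedge V)=0$ gives $\partial_t(W^2)=2W\cdot E$. Insert (11) and take residues at $z_j$:

$$
\dot q_j=\sum_ke_k\cdot\operatorname*{Res}_{z=z_j}(WP_k). \tag{15}
$$

Along the given solution, (14) and (15) form a homogeneous linear ODE system for $(e_j,q_j)_{j=1}^n$. Its coefficients are continuous on $I$, and its initial value is zero. Hence all defects vanish on $I$.

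By (11), $E=0$ and $W^2=\lambda(t)$. Moreover $\dot\lambda=2W\cdot E=0$. Therefore

$$
W_t=W\wedge V,\qquad W^2=\rho^2. \tag{16}
$$

This proves (a).

### Step 4. The integral operators

Fix $x\in\mathbb R$ and $r=\pm1$. Let $\xi=x$ if $r=1$, and $\xi=x-i\delta$ if $r=-1$. Then $\xi$ lies on the lower edge of the strip $0<r\operatorname{Im}z<\delta$.

Integrate $\pi^{-1}\zeta_1(z-\xi)W'(z)$ counterclockwise around one period rectangle of this strip. Choose the vertical sides to avoid the poles, and take the principal value at $\xi$. The vertical sides cancel. Since $W(x\pm i\delta)=v(x)$, the horizontal sides give

$$
J_{+1}=Tu_x-\tilde Tv_x,\qquad J_{-1}=Tv_x-\tilde Tu_x .
$$

The boundary pole $\xi$ contributes half a residue. The interior poles are, modulo $2\ell$, the $z_j$ with $r_j=r$. At these, $W'=-irs_j(z-z_j)^{-2}+O(1)$. Since $\zeta_1'$ is even,

$$
J_r=iW'(\xi)+2r\sum_{j:\,r_j=r}s_j\zeta_1'(\xi-z_j).
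$$

By (5), $iW'(\xi)=-\sum_jr_js_j\zeta_1'(\xi-z_j)$. Using also $\zeta_1'=-P-\gamma$, we get

$$
J_r=r\sum_js_j\zeta_1'(\xi-z_j)=r\,\big(V(\xi)-\Omega\big).
$$

So (16), evaluated at $z=x$ and at $z=x-i\delta$, reads

$$
u_t+\Omega\wedge u=u\wedge(Tu_x-\tilde Tv_x),\qquad
v_t+\Omega\wedge v=v\wedge(\tilde Tu_x-Tv_x). \tag{17}
$$

The rotation $R$ preserves dot and cross products and commutes with $T$, $\tilde T$ and $\partial_x$. Also $(Ru)_t=R(u_t+\Omega\wedge u)$, and likewise for $v$. Applying $R$ to (17) proves (b).

By (17) and analytic continuation in $z$, the pair $(u,v)$ solves (1) exactly when $\Omega\wedge W\equiv0$. Suppose that this holds with $\Omega\ne0$. Then $W$ and its residues are multiples of $\Omega$. Some spin is nonzero, and it is null, so $\Omega^2=0$. Hence $\rho^2=W^2=0$. This proves (c). ∎

## 4. The rotation cannot be omitted

The following check is independent of Section 3. It uses an example from [1, §5.1]. In the notation of [1], take $N=M=1$, $\rho=1$ and

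$$
\mathbf s_1=\mathbf t_1=s=(1,i,0),\qquad \phi=(0,0,1),\qquad a_1=t+i\delta,\qquad b_1=-t-i\delta .
$$

Since $s^2=s\cdot\phi=0$ and $s\wedge\phi=is$, every hypothesis of [1, Theorem 2] holds. The ansatz gives

$$
u=\phi+is\,\big[\zeta_2(x-t-i\delta/2)-\zeta_2(x+t+i\delta/2)\big].
$$

From $\zeta_2(z+2\ell)=\zeta_2(z)+\pi/\delta$ we get

$$
\int_{-\ell}^{\ell}u_t\,dx=-\frac{2\pi i}{\delta}\,s\neq0 .
$$

On the other hand, $u_x$ and $v_x$ are multiples of $s$, and $T,\tilde T$ are convolutions on the circle. Hence

$$
u\wedge(Tu_x-\tilde Tv_x)=\partial_x\big[\phi\wedge(Tu-\tilde Tv)\big],
$$

which has integral zero. So the unrotated ansatz does not solve (1).

The error is in the proof of [1, Proposition 2.2]. There, an eigenfunction property valid for functions of mean zero is applied to $\wp_2$, whose mean over a real period is $-\pi/(2\ell\delta)$. The lost constant is $\Omega=\pi S/(\ell\delta)$.

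## 5. The Bäcklund theorem

Read in the other direction, identity (14) gives [1, Theorem 1].

**Corollary.** Let $z_j,s_j,\phi$ be $C^1$ on $I$, with the $z_j$ distinct modulo $\Lambda$. Suppose that (2), (4) and (6) hold on $I$, and that (5) holds at $t=0$. Then (3) holds on $I$ for every $j$ with $s_j(0)\ne0$.

*Proof.* Equation (2) is linear and homogeneous in $s_j$, so $s_j$ never vanishes. Then (6) shows that $z_j$ is $C^2$. The derivations of (12) and (14) used neither (3) nor the strip condition. By (6), all $e_k$ vanish, and hence so do all $q_k$, $\varepsilon$ and $\mu$. So the square bracket in (14) vanishes, which is (3). ∎

The condition $s_j(0)\ne0$, implicit in [1, Theorem 1], is necessary: the first-order equations place no restriction on the motion of a pole with zero spin.
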